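\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bi}{\mathbf i}
\newcommand{\A}{\mathsf A}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\SL}{SL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Small toric resolutions of string polytopes beyond small indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bi$ be a reduced word of the longest element in the Weyl group of $\SL_{n+1}(\mathbb C)$. Cho, Kim, Lee and Park constructed small toric resolutions for the toric varieties of the string polytopes $\Delta_\bi(\lambda)$ when $\bi$ has small indices. We construct projective small toric resolutions, for every regular $\lambda$, for a much larger class of words. It contains all words for $\SL_5(\mathbb C)$ and an example that those authors left undecided, and it has $2^{\Theta(n^2)}$ commutation classes. We also prove converses. For the words $\bi_\delta(0,\dots,0,k)$ with $\delta_{n-1}=\delta_n$ and $k\le n-1$, the exact bound is $k\le3$. For words whose index ends with two zeros, a combinatorial condition decides whether a small resolution exists for every regular weight or for none.
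\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=\SL_{n+1}(\mathbb C)$. A reduced word $\bi$ of the longest permutation and a dominant integral weight $\lambda=\sum\lambda_k\varpi_k$ determine a \emph{string polytope} $\Delta_\bi(\lambda)$ \cite{Li,BZ01}. For regular $\lambda$, the full flag variety degenerates to the toric variety $X_{\Delta_\bi(\lambda)}$ \cite{Cal}. A \emph{small toric resolution} of this variety is given by a smooth refinement of its fan with no new rays. Nishinou, Nohara and Ueda \cite{NNU} used such resolutions to compute disk potentials, which motivates the following problem.

\begin{question}[{\cite[Question~1.1]{CKLP}}]\label{q}
For which $\bi$ and $\lambda$ is there a small toric resolution of $X_{\Delta_\bi(\lambda)}$?
\end{question}

The Gelfand--Cetlin polytope was treated in \cite{BCKV}. The best result known to us is that of Cho, Kim, Lee and Park \cite{CKLP}. To recall it, draw the wiring diagram of $\bi$ and number the wires $1,\dots,n+1$ from left to right along the bottom. Given $\delta\in\{\A,\D\}^n$, remove for $j=n,\dots,1$ the least remaining wire if $\delta_j=\D$ and the greatest if $\delta_j=\A$. Let $I_j$ be the number of remaining crossings below the removed wire, and put $\ind_\delta(\bi)=(I_1,\dots,I_n)$. A particular word of index $I$ is denoted by $\bi_\delta(I)$ in \cite[Definition~4.8]{CKLP}. A word has \emph{small indices} if $\ind_\delta(\bi)=(0,\dots,0,k)$ for some $\delta$, with $k\le2$ if $\delta_{n-1}=\delta_n$ and $k\le n-1$ otherwise.

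The main theorem of \cite{CKLP} provides small toric resolutions for words with small indices. These make up $20$ of the $62$ commutation classes for $n=4$. The other words for $n=4$ are left open in \cite[Question~B.1]{CKLP}, and a word with $k=3$ is left open in \cite[Example~7.2]{CKLP}. For $n=4$, the anticanonical polytopes are known to be integral by computation \cite{AB,HKL}. For $n=5$, Steinert \cite{St} found a non-integral string polytope.

Our results use a different invariant. Label each chamber of the diagram by the set $C$ of wires passing on its left. A \emph{descent} of $C$ is a number $k\le n$ with $k\in C$ and $k+1\notin C$. Write $t=(p,q)$ for the crossing of the wires $p<q$, and $B_t$ for the chamber just below it.

\begin{definition}
The crossing $t=(p,q)$ is a \emph{defect} if there are descents $k<l$ of $B_t$ and an integer $s$ with
\[
p<s<q\quad\text{and}\quad k<s\le l.
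\]
The word $\bi=(i_j)$ is \emph{mild} if $\bi$ or its mirror image $(n+1-i_j)$ satisfies the following.
\begin{enumerate}
\item[(M1)] Every chamber has at most two descents.
\item[(M2)] Every defect $t=(p,q)$ has $B_t\subset\{1,2,3,4\}$ and $q\le5$.
\end{enumerate}
\end{definition}

Every word without defects is mild (Lemma~\ref{two}). Our main theorem is the following.

\begin{theorem}\label{main}
Let $\bi$ be mild. Then $X_{\Delta_\bi(\lambda)}$ has a projective small toric resolution for every regular dominant integral $\lambda$, and $\Delta_\bi(\lambda)$ is integral for every dominant integral $\lambda$. If $\bi$ has no defects, one smooth projective toric variety resolves $X_{\Delta_\bi(\lambda)}$ in this way for all regular $\lambda$.
\end{theorem}

\begin{corollary}\label{cor}
The following words are mild, so that Theorem~\ref{main} applies to them:
\begin{enumerate}
\item all words with $n\le4$;
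\item all words with $\ind_\delta(\bi)=(0,\dots,0,k)$, where $k\le3$ if $\delta_{n-1}=\delta_n$ and $k\le n-1$ otherwise;
\item the words in a family of $(27/16)^{(1/6+o(1))n^2}$ commutation classes without defects.
\end{enumerate}
\end{corollary}

Part (1) answers \cite[Question~B.1]{CKLP}. Part (2) contains all words with small indices and settles \cite[Example~7.2]{CKLP}. To compare with part (3), note that only $2^{O(n\log n)}$ classes have small indices, since $\delta$ and $k$ letters determine such a class. There are $2^{O(n^2)}$ classes in all \cite{Kn}.

In two families we obtain necessary and sufficient conditions.

\begin{theorem}\label{converse}
\leavevmode
\begin{enumerate}
\item Suppose that $\ind_\delta(\bi)=(I_1,\dots,I_{n-2},0,0)$ for some $\delta$, with $I_1,\dots,I_{n-2}$ arbitrary. Let $\lambda$ be any regular dominant integral weight. Then $X_{\Delta_\bi(\lambda)}$ has a small toric resolution if and only if $\bi$ has no defects.
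\item Let $\bi=\bi_\delta(0,\dots,0,k)$ with $\delta_{n-1}=\delta_n$ and $k\le n-1$. Then $X_{\Delta_\bi(\lambda)}$ has a small toric resolution for every regular $\lambda$ if and only if $k\le3$. For $k\ge4$ there is none for the anticanonical weight.
\end{enumerate}
\end{theorem}

The negative statements exclude non-toric small resolutions too (Remark~\ref{nontoric}). We do not answer Question~\ref{q} for every word when $n\ge5$. Also, the resolutions in \cite{CKLP} are blow-ups of Bott manifolds, and we make no such claim for ours.

Section~\ref{s2} describes the facets of a string polytope by functions on chambers. Section~\ref{s3} reduces the existence of a resolution to the integrality of the solution of a linear program. Section~\ref{s4} proves Corollary~\ref{cor}, and Sections~\ref{s5} and~\ref{s6} prove the two theorems.

\section{String polytopes and functions on chambers}\label{s2}

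Put $N=n(n+1)/2$ and $[k]=\{1,\dots,k\}$. We write $C+s$ and $C-s$ for adding and removing an element, and $134$ for $\{1,3,4\}$.

\subsection{Wiring diagrams}
Let $\bi=(i_1,\dots,i_N)$. The $j$th crossing from the top exchanges the wires in positions $i_j$ and $i_j+1$ from the left. The chambers to the left of, below, above and to the right of $t=(p,q)$ are
\[
L_t,\qquad B_t=L_t+p,\qquad T_t=L_t+q,\qquad R_t=L_t+p+q.
\]
The chambers with a descent are exactly the $B_t$, and $t$ is called the \emph{top crossing} of $B_t$. A descent $k$ of $B_t$ is \emph{active} if $p\le k<q$, and \emph{inactive} otherwise. At least one descent is active. Since two wires cross exactly once, we have the following facts.
\begin{itemize}
\item As one goes up a wire, larger wires can only pass from its right to its left, and smaller wires only from its left to its right.
\item A chamber that contains $p$ and omits some $q>p$ lies below $(p,q)$.
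\item If $(p,q)$ is the top crossing of $C$, then $p$ is the least wire bordering $C$ on the left, and $q$ is the greatest wire bordering $C$ on the right.
\end{itemize}
Taking the mirror image sends a wire $s$ to $n+2-s$, a chamber $C$ to $\{n+2-s\mid s\notin C\}$, and a descent $k$ to $n+1-k$. It preserves defects. It also preserves string polytopes, up to reversing $(\lambda_1,\dots,\lambda_n)$ \cite[Proposition~A.7]{CKLP}.

\subsection{Defining inequalities}
Fix $k\in[n]$. Orient the wires $1,\dots,k$ upward and the others downward. A \emph{rigorous path} for $k$ is an oriented path from the lower end of wire $k$ to that of wire $k+1$ that visits no crossing twice. At a crossing $(p,q)$, it may not go straight along $p$ if $q\le k$, nor straight along $q$ if $p>k$.

We use the description of Gleizer--Postnikov \cite{GP} and Littelmann \cite{Li}, in the form of \cite[Section~3]{CKLP}; see also \cite{BF}. Our numbering of wires and our direction of paths are opposite to those of \cite{CKLP}. There are unimodular coordinates $m_C$, indexed by the chambers with a descent, in which $\Delta_\bi(\lambda)$ is given by
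\begin{equation}\label{ineq}
\sum_{C\in I}m_C\ge0,\qquad a_t:=\lambda_{|B_t|}-\sum_{C}m_C\ge0 .
\end{equation}
Here $I$ ranges over the sets of chambers enclosed by rigorous paths. The second sum is over $B_t$ and the chambers below it in the same column. For regular $\lambda$ these inequalities define distinct facets \cite[Proposition~3.8]{CKLP}. Every chamber enclosed by a rigorous path for $k$ has the descent $k$ \cite[Lemma~3.9]{CKLP}.

\begin{definition}
Let $f_k\ge0$ be a function on chambers that vanishes unless $k$ is a descent. For $t=(p,q)$, let $b_k(t)$ be the maximum of the terms
\[
f_k(L_t)\ \ (\text{included if }p\le k),\qquad f_k(R_t)\ \ (\text{included if }q>k).
\]
We call $f_k$ \emph{$k$-admissible} if, whenever $k$ is a descent of $B_t$,
\begin{equation}\label{adm}
f_k(B_t)\ge b_k(t),\qquad\text{and}\qquad f_k(B_t)\le f_k(T_t)\ \text{ if $k$ is inactive}.
\end{equation}
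These are the \emph{lower} and \emph{upper bounds} at $t$.
\end{definition}

\begin{lemma}\label{mono}
If \eqref{adm} holds at all crossings above some height, then chambers $C$ and $C+s$ adjacent at that height satisfy
\begin{equation}\label{wire}
f_k(C)\le f_k(C+s)\ \text{ if } s\le k,\qquad f_k(C)\ge f_k(C+s)\ \text{ if } s>k.
\end{equation}
The nonzero $k$-admissible functions with values in $\{0,1\}$ are the indicator functions $1_I$ of the sets enclosed by rigorous paths for $k$.
\end{lemma}

\begin{proof}
At the top of the diagram $f_k$ vanishes. Pass downward through $t=(p,q)$. If $k$ is not a descent of $B_t$, then $f_k(B_t)=b_k(t)=0$, which gives \eqref{wire} for the two new segments. If $k$ is active, these two inequalities are the lower bound. If $k$ is inactive and $k<p$, then $f_k(R_t)\le f_k(B_t)\le f_k(T_t)\le f_k(L_t)$. The case $k>q$ is symmetric.

For a function with values in $\{0,1\}$, condition \eqref{wire} says that the oriented segments bounding its support have the support on their right. This boundary cannot use all four segments at a crossing, because two opposite segments would then both point inward. It has no closed component either: the boundary moves from left to right at every local maximum and every local minimum, so a closed component would be both clockwise and counterclockwise. Hence it is a single path, from the lower end of wire $k$ to that of wire $k+1$. The upper bounds exclude exactly the forbidden straight passages. Conversely, a rigorous path has the enclosed set on its right, so $1_I$ satisfies \eqref{wire} and the upper bounds.
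\end{proof}

For a function $f$ on chambers, define $\partial f\in\R^N$ by $(\partial f)_t=f(B_t)-f(T_t)$. From now on we use the $a_t$ as coordinates; the change from $(\lambda,m)$ to $(\lambda,a)$ is unimodular. Summation by parts in each column turns \eqref{ineq} into
\begin{equation}\label{poly}
\Delta_\bi(\lambda)=\{a\in\R^N_{\ge0}\mid \langle\partial1_I,a\rangle\le\lambda_k\ \text{ for all $k$ and all $k$-admissible }1_I\neq0\}.
\end{equation}

\section{Linear programs and resolutions of toric varieties}\label{s3}

For a tuple $f=(f_1,\dots,f_n)$ write $F=\sum_kf_k$. Given $c\in\R^N$, put
\[
Q(c)=\{f\mid \text{each $f_k$ is $k$-admissible and }\partial F\ge c\},\qquad \ell_\lambda(f)=\sum_k\lambda_kf_k([k]).
\]
The upper level sets of a $k$-admissible function have $k$-admissible indicator functions. So linear programming duality for \eqref{poly} gives
\begin{equation}\label{dual}
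\max_{a\in\Delta_\bi(\lambda)}\langle c,a\rangle=\min_{f\in Q(c)}\ell_\lambda(f).
\end{equation}

We single out one minimizer. Form a list $\ell_1,\dots,\ell_m$ of linear forms in $f$, starting with $\ell_1=\ell_\lambda$. For each crossing $t$, from the top down, append $F(B_t)$, then the $f_k(B_t)$ with $k$ active, then those with $k$ inactive. These forms are nonnegative on $Q(c)$ and separate its points. Hence they have a unique lexicographic minimizer $f^{c,\lambda}$, and it is a vertex of $Q(c)$.

The next proposition combines two standard tools: the relation between integer programs and regular unimodular triangulations \cite[Chapter~8]{Stu}, and uncrossing \cite{EG}.

\begin{proposition}\label{criterion}
Let $\lambda$ be dominant integral, and suppose that $f^{c,\lambda}$ is integral for all $c\in\Z^N$. Then $\Delta_\bi(\lambda)$ is integral. If $\lambda$ is regular, then $X_{\Delta_\bi(\lambda)}$ has a projective small toric resolution. The same fan serves every regular $\lambda'$ such that $f^{c,\lambda'}=f^{c,\lambda}$ for all $c$.
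\end{proposition}

\begin{proof}
By \eqref{dual}, every integral linear form has an integral maximum on $\Delta_\bi(\lambda)$. So the polytope is integral.

Let $\lambda$ be regular. Let $\mathcal A$ be the set of outer facet normals $-\mathbf e_t$ and $\partial1_I$. Regard a $k$-admissible $1_I$ as a tuple whose other components vanish. For small $\epsilon>0$ put
\[
h(-\mathbf e_t)=0,\qquad h(\partial1_I)=\sum_{j=1}^m\epsilon^j\ell_j(1_I)-\epsilon^{m+1}|I|^2>0 .
\]
Then $P=\{a\mid\langle u,a\rangle\le h(u)\text{ for all }u\in\mathcal A\}$ is a full-dimensional polytope.

Consider the representations $c=\sum_{u\in\mathcal A}y_uu$ with $y\ge0$ that minimize $\sum y_uh(u)$. There are finitely many bases in $\mathcal A$. So if $\epsilon$ is small enough, independently of $c$, these representations minimize the coefficients of $\epsilon,\dots,\epsilon^{m+1}$ lexicographically. The tuples $\sum y_{\partial1_I}1_I$ obtained from all representations of $c$ are exactly the points of $Q(c)$. A minimizing representation therefore gives $f^{c,\lambda}$.

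For each $k$, the sets $I$ that it uses form a chain. Otherwise we could move weight from incomparable sets $I,J$ to $I\cap J$ and $I\cup J$, and this would lower the last coefficient because $|I\cap J|^2+|I\cup J|^2>|I|^2+|J|^2$. So the sets used are the upper level sets of the $f^{c,\lambda}_k$. It follows that the minimizing representation is unique, and that it is integral when $c$ is.

Now fix a vertex of $P$, and let $\mathcal A_0\subset\mathcal A$ correspond to the inequalities that are tight there. Every nonnegative combination of $\mathcal A_0$ is a minimizing representation of its sum. By uniqueness $\mathcal A_0$ is linearly independent, and by integrality it is a basis of $\Z^N$. So the normal fan of $P$ is smooth.

Take $c=\sum_{u\in\mathcal A_0}u$. This representation is optimal in \eqref{dual}. By complementary slackness, $\mathcal A_0$ lies in the normal cone of $\Delta_\bi(\lambda)$ at any maximizer of $c$. The normal fan of $P$ thus refines that of $\Delta_\bi(\lambda)$, and all its rays come from $\mathcal A$. The same argument applies to $\lambda'$.
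\end{proof}

For obstructions we use the rational cone
\[
\mathcal C_\bi=\{(\lambda,a)\mid\lambda\in\R^n_{\ge0},\ a\in\Delta_\bi(\lambda)\}
\]
and its projection $\pi(\lambda,a)=\lambda$.

\begin{lemma}\label{obstruction}
Let $\mathcal H$ be a face of $\mathcal C_\bi$. Suppose that an integral linear form $y(\lambda,a)$ agrees on $\mathcal H$ with a linear form in $\lambda$ that has a non-integral coefficient. Then $X_{\Delta_\bi(\lambda)}$ has no small toric resolution for any integral $\lambda$ in the interior of $\pi(\mathcal H)\subset\R^n$.
\end{lemma}

\begin{proof}
The fibre $H$ of $\mathcal H$ over $\lambda$ is a face of $\Delta_\bi(\lambda)$, and it meets the relative interior of $\mathcal H$. So every inequality of \eqref{poly} that is tight on $H$ is tight on $\mathcal H$. The form $y(0,\cdot)$ is constant on $H$, so it lies in the span of the normal cone of $H$. If that cone has a smooth subdivision with no new rays, then $y(0,\cdot)$ is an integral combination of the normals of the facets containing $H$. Hence $y$ agrees on $\mathcal H$ with an integral linear form in the weight. This is impossible, since $\pi(\mathcal H)$ spans $\R^n$.
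\end{proof}

\begin{remark}\label{nontoric}
Let $Y\to X$ be any resolution of a complete toric variety whose exceptional locus has codimension at least two. The vector fields of the torus extend to $Y$ by Hartogs' theorem. By Blanchard's lemma \cite[Proposition~4.2.1]{BSU}, the algebraic group $\operatorname{Aut}^0(Y)$ embeds in $\operatorname{Aut}^0(X)$. Comparing Lie algebras shows that its image contains the torus. So every small resolution of $X$ is toric.
\end{remark}

\section{Combinatorics of mild words}\label{s4}

\begin{lemma}\label{two}
A word without defects satisfies \textup{(M1)}, and is therefore mild.
\end{lemma}

\begin{proof}
Suppose that $t=(p,q)$ and that $B_t$ has descents $k_1<k_2<k_3$, with $k_1$ the least and $k_3$ the greatest. Since $t$ has an active descent and is not a defect, there are three cases: $q=k_1+1$; or $p=k_3$; or $k_1+1<p$ and $q=p+1<k_3$. The first two are mirror images.

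Suppose that $q=k_1+1$. Wires $k_2$ and $k_3$ cross $p$ below $t$. Write $\{k_2,k_3\}=\{s,s'\}$, where $(p,s)$ is the higher crossing. Then $B_{(p,s)}$ contains $p$ and $s'$, and omits $q$ and $s'+1$. It thus has a descent less than $q$ and the descent $s'>q$. As $p<q<s$, the crossing $(p,s)$ is a defect.

In the third case put $u=k_1$ and $v=k_3+1$. Just above $t$ the four wires appear in the order $u,q,p,v$. So $(u,q)$ is below $(u,p)$, and $(p,v)$ is below $(q,v)$. Hence $(u,q)$ is below $(q,v)$, or $(p,v)$ is below $(u,p)$. By symmetry assume the former. Then $B_{(u,q)}$ contains $u$ and $v-1$, and omits $u+1$ and $v$. As $u<u+1<q$, the crossing $(u,q)$ is a defect.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) Three descents require six wires. With at most five wires, the sets with two descents are among $13$, $14$, $24$, $124$, $134$ and $135$. So (M2) holds unless $135$ is a chamber. The mirror image exchanges $135$ and $24$. These are never both chambers: the first would lie above $(2,3)$ and below $(1,2)$, and the second above $(1,2)$ and below $(2,3)$.

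(2) By symmetry let $\delta_n=\D$. After wire $1$ is removed, the index is zero. By induction on $n$, every chamber of the remaining diagram is the union of an interval and a final interval, so it has at most one descent. Thus (M1) holds, and a chamber of $\bi$ with two descents contains $1$ and omits $2$. Such a chamber is $T_t$ for one of the $k$ crossings $t$ below wire $1$. This set of crossings is closed under moving down along wires.

Let $\delta_{n-1}=\A$. Apart from wire $1$, wire $2$ first meets wire $n+1$, which has already crossed $n,\dots,3$. So if $k\le n-1$, the only possible $T_t$ omitting $2$ is $\{1,n+1\}$. It has one descent, and there are no defects.

Let $\delta_{n-1}=\D$ and $k\le3$. The crossings below wire $1$ are either the first $k$ of $(2,3),(2,4),(2,5)$, or they are $(2,3),(2,4),(3,4)$. The chambers with two descents are thus among $13$, $134$, $14$ and $1345$. Their top crossings are $(3,4)$ or $(1,q)$ with $q\le5$. The top crossing of $1345$ is $(1,2)$, which is not a defect. So (M2) holds.

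(3) Split $[n+1]$ into consecutive intervals $X<Y<Z$, and build a diagram from the bottom in three steps.
\begin{itemize}
\item Reverse $X$ by moving its wires to the right one at a time, least first. Reverse $Z$ by moving its wires to the left one at a time, greatest first.
\item Pass from the block order $X,Y,Z$ to $Z,Y,X$ by an arbitrary reduced word.
\item Reverse $Y$ in the same way as $X$.
\end{itemize}
In the second step, each chamber is the union of a final interval of $X$, an initial interval of $Y$ and a final interval of $Z$. So in all three steps each chamber is the union of an interval and a final interval of $[n+1]$. It has at most one descent, and there are no defects.

The commutation classes in the second step correspond to the lozenge tilings of a hexagon with sides $|X|,|Y|,|Z|$ \cite{El}. For sides $n/3+O(1)$, MacMahon's formula gives $(27/16)^{(1/6+o(1))n^2}$ tilings.
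\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s5}

Assume (M1) and (M2). Fix $c$ and a dominant $\lambda$, and put $f=f^{c,\lambda}$. Let $t=(p,q)$ be a crossing such that $B_t$ has two descents $k<l$. Then
\begin{equation}\label{star}
p\ge k\quad\text{or}\quad q\le l+1,
\end{equation}
since otherwise $t$ would be a defect with $q\ge6$. If $t$ is not a defect, then $q=k+1$ or $p=l$, and exactly one descent is active.

\begin{lemma}\label{ruleone}
At every crossing $t$, either $F(B_t)=c_t+F(T_t)$, or $f_k(B_t)=b_k(t)$ for all descents $k$ of $B_t$.
\end{lemma}

\begin{proof}
Otherwise we can decrease some $f_k(B_t)$ slightly without violating a condition at or above $t$. Then visit, from the top down, the lower crossings $t'$ at which $k$ is an inactive descent. At each of them, replace $f_k(B_{t'})$ by $\min\{f_k(B_{t'}),f_k(T_{t'})\}$.

This restores the upper bounds. The lower bounds persist, because no value increases and Lemma~\ref{mono}, applied just above $t'$, gives $b_k(t')\le f_k(T_{t'})$. No $(\partial f_k)_{t'}$ with $t'\ne t$ decreases: if $f_k(B_{t'})$ was changed, this difference was nonpositive and is now zero. The new tuple lies in $Q(c)$ and is lexicographically smaller, a contradiction.
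\end{proof}

\begin{lemma}\label{ruletwo}
Suppose that $t$ is not a defect, and that $B_t$ has an active descent $k$ and an inactive descent $l$. Then $f_k(B_t)=b_k(t)$ or $f_l(B_t)=f_l(T_t)$.
\end{lemma}

\begin{proof}
We use only (M1) and \eqref{star}, which are mirror symmetric. So we may assume that $k<l$ and $t=(p,k+1)$. Put $B=B_t$, and suppose that $f_k(B)>b_k(t)$ and $f_l(B)<f_l(T_t)$.

Let $\mathcal Z$ be the smallest set of chambers that contains $B$ and is closed under the following rule. If $C^*\in\mathcal Z$, and $C$ is adjacent to $C^*$ with $f_l(C)=f_l(B)$ and
\begin{equation}\label{step}
C=C^*+s\ \ (s<k)\qquad\text{or}\qquad C=C^*-s\ \ (s>l+1),
\end{equation}
then $C\in\mathcal Z$. Every $C\in\mathcal Z$ agrees with $B$ on $\{k,\dots,l+1\}$, so its descents are $k$ and $l$. It contains $p$ and omits $k+1$, so it lies below $t$. We need two more facts about $C$.

(a) \emph{No wire $s$ with $k+2\le s\le l+1$ borders $C$ on the right.} Such a wire would not be in $B$. So below $t$ it would run to the right of wire $k+1$, which itself passes to the right of $C$.

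(b) \emph{If wire $k+1$ borders $C$, then $f_l\ge f_l(T_t)$ on the chambers along the right side of this wire, from $C+(k+1)$ up to $R_t$.} Each upward step removes a wire $s\le k$, or adds a wire $s\in B\setminus C$, and in the latter case $s>l+1$. By \eqref{wire}, $f_l$ does not increase along these steps, and $f_l(R_t)\ge f_l(T_t)$.

Now add a small $\epsilon>0$ to $f_l$ on $\mathcal Z$, and subtract it from $f_k$ on $\mathcal Z$. There are four kinds of bounds to check for $C\in\mathcal Z$.

\emph{Lower bounds for $f_l$ in which $f_l(C)$ is a term.} Such a bound concerns a neighbour $C+s$ with $s\le l$, or a neighbour $C-s$ with $s>l$. By (a), either $s=k+1$ or the step has the form \eqref{step}. In the first case $f_l$ is strictly larger at the neighbour, by (b). In the second case it is strictly larger or the neighbour lies in $\mathcal Z$.

\emph{The upper bound for $f_l(C)$.} Suppose that $l$ is inactive at the top crossing $t'=(p',q')$ of $C$. Then $k<q'\le l$, so $q'=k+1$ by (a). Thus $T_{t'}$ is $T_t$ or one of the chambers in (b), and the bound is strict.

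\emph{The lower bound for $f_k(C)$.} It is strict for $C=B$. Otherwise let $C^*$ and $s$ be as in \eqref{step}, and let $t'=(p',q')$ be the top crossing of $C$. Suppose that $s<k$. Then $s=\min C$, because $C^*$ has no descent less than $k$. So $p'=s$ and $L_{t'}=C^*$. By (a) and \eqref{star} we have $q'=k+1$, so $f_k(R_{t'})=0$. Suppose instead that $s>l+1$. Then $s$ is the greatest wire not in $C$, so $q'=s$ and $R_{t'}=C^*$. By \eqref{star} we have $p'\ge k$, so the term $f_k(L_{t'})$ is zero or absent. In both cases the bound reads $f_k(C)\ge f_k(C^*)$, and it is preserved. In particular $f_k\ge f_k(B)>0$ on $\mathcal Z$, so $f_k$ stays nonnegative.

\emph{Upper bounds for $f_k$ at a crossing $t'=(p',q')$ with $T_{t'}=C$.} Here $k$ would be an inactive descent of $B_{t'}$. So $q'<k$ or $p'>k+1$, and in the latter case $p'>l+1$ by (a). Then $B_{t'}$ would have the descents $k$ and $l$ and a third, active one. By (M1) there is no such crossing.

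So the new tuple is admissible. The function $F$ has not changed, and hence neither has $\ell_\lambda$. No value at a chamber with a higher top crossing than $t$ has changed, and $f_k(B)$ has decreased. This contradicts the choice of $f$.
\end{proof}

At a crossing $t$ that is not a defect, the two lemmas give
\begin{equation}\label{greedy}
F(B_t)=\max\Big\{c_t+F(T_t),\ \sum_jb_j(t)\Big\},\qquad
f_l(B_t)=\min\{f_l(T_t),\ F(B_t)-b_k(t)\}.
\end{equation}
The sum is over the descents of $B_t$. The second formula applies when there is an inactive descent $l$ besides the active descent $k$.

Suppose that there are no defects. Then \eqref{greedy} computes $f$ from the top down. The result does not depend on $\lambda$, and it is integral if $c$ is. So Theorem~\ref{main} follows from Proposition~\ref{criterion}. The fan is explicit: the smallest cone containing $c$ is spanned by the $\partial1_I$ for the upper level sets $I$ of the $f_k$, and by the $-\mathbf e_t$ with $(\partial F)_t>c_t$.

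In general, Proposition~\ref{criterion} reduces the theorem to the following statement.

\begin{proposition}
If $c\in\Z^N$, then $f$ is integral.
\end{proposition}

\begin{proof}
Call a chamber \emph{inner} if it is a subset of $[4]$, and \emph{outer} otherwise.

\smallskip\noindent\textbf{Step 1: $f$ is integral on outer chambers.}
Let $t=(p,q)$ with $B_t$ outer. Then $t$ is not a defect, and $T_t$ and $R_t$ are outer. If $L_t$ is inner, then $p\ge5$. In that case $f_k(L_t)$ occurs in $b_k(t)$ only for $k\ge5$, when it vanishes. The claim follows from \eqref{greedy} by downward induction.

\smallskip\noindent\textbf{Step 2.}
We claim that every inner chamber $C$ with $F(C)\notin\Z$ satisfies
\begin{equation}\label{claim}
f_3(C),f_4(C)\in\Z\ \text{ if }|C|\le2,\qquad f_1(C),f_2(C)\in\Z\ \text{ if }|C|\ge3.
\end{equation}
For $C=1,2,12,123,234,1234$ the values in question vanish. We treat the other nine nonempty sets in turn, whenever they occur as chambers. Let $t=(p,q)$ be the top crossing of $C$.

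The term $f_k(L_t)$ of $b_k(t)$ vanishes unless $p<k$. The term $f_k(R_t)$ vanishes unless $q\ge k+2$, and by Step 1 it is an integer if $q\ge5$. So it is an integer whenever $k\ge3$, and also for $(k,C)=(2,24),(2,124),(1,134)$.

Take $C=4,3,34,24,23$, in this order. Then $T_t$ is outer or occurs earlier in the list. A nonzero term $f_k(L_t)$ requires $|C|=2$ and $L_t\in\{3,4\}$. Hence $F(T_t)$ and all lower bounds are integers, and $F(C)\in\Z$ by Lemma~\ref{ruleone}.

For the last four chambers, suppose that $F(C)\notin\Z$.

\emph{$C=14$.} The chamber $T_t$ is $24$, $34$ or outer, so $F(T_t)\in\Z$. Lemma~\ref{ruleone} gives $f_4(C)=b_4(t)\in\Z$.

\emph{$C=13$.} Here $b_3(t)\in\Z$, so we may assume that $f_3(C)>b_3(t)$. Then $F(C)=c_t+F(T_t)$. So $F(T_t)\notin\Z$, which forces $T_t=14$ and $t=(3,4)$. Lemma~\ref{ruletwo} gives $f_1(13)=f_1(14)$. Hence $f_3(13)=c_t+f_4(14)\in\Z$.

\emph{$C=134$.} Here $b_1(t)\in\Z$. If $f_1(C)>b_1(t)$, the same reasoning gives $T_t=234$ and $t=(1,2)$. Then $f_4(134)=f_4(234)$, and $f_1(134)=c_t$.

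\emph{$C=124$.} If $f_2(C)>b_2(t)$, the same reasoning gives $T_t\in\{134,234\}$, $q=3$ and $f_2(C)=c_t+f_1(T_t)\in\Z$. It remains to exclude $f_2(C)=b_2(t)\notin\Z$. In that case $p=1$, $L_t=24$ and $f_2(C)=f_2(24)$. By \eqref{star} we have $q\in\{3,5\}$, so $b_4(t)=f_4(24)$. Since $F(24)\in\Z$ and $F(C)\notin\Z$, we get $f_4(C)>f_4(24)$. Lemma~\ref{ruleone} now gives $F(T_t)\notin\Z$. So $T_t=234$, and the upper bound gives $f_4(234)>f_4(24)$. On the other hand, at the top crossing of $234$ the upper and right chambers are outer, and the left one is $23$, $24$ or $34$. So Lemma~\ref{ruleone} shows that $F(234)=f_4(234)$ is an integer or equals $f_4(24)$. This is a contradiction.

\smallskip\noindent\textbf{Step 3.}
Put $g_k(C)=0$ if $f_k(C)\in\Z$. Otherwise put $g_k(C)=1$ for $k\le2$, and $g_k(C)=-1$ for $k\ge3$. An inner chamber has at most one descent in $\{1,2\}$, at most one in $\{3,4\}$, and no others. So Step 1 and \eqref{claim} give
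\[
\sum_kg_k(C)=\begin{cases}
0&\text{if }F(C)\in\Z,\\
1&\text{if }F(C)\notin\Z\text{ and }|C|\le2,\\
-1&\text{if }F(C)\notin\Z\text{ and }|C|\ge3.
\end{cases}
\]
Every constraint of $Q(c)$ that is tight at $f$ reads $f_k(C)=0$, or $f_k(C)=f_k(C')$, or $F(B_t)-F(T_t)=c_t$. Since $|B_t|=|T_t|$, all of them remain tight at $f\pm\epsilon g$. So $f\pm\epsilon g\in Q(c)$ for small $\epsilon$. As $f$ is a vertex, $g=0$.
\end{proof}

\begin{remark}
The resolution cannot always be independent of $\lambda$. Let $\bi=\bi_\delta(0,\dots,0,2)$ with $\delta_{n-1}=\delta_n=\D$, for example $(1,3,2,1,3,2)$. By \eqref{poly}, the edge of $\Delta_\bi(\lambda)$ on the $a_{(1,4)}$-axis has length $\min\{\lambda_1,\lambda_3\}$. This is not linear in $\lambda$, so the normal fan varies with the regular weight; compare \cite[Section~5]{AB} and \cite{BLMM}. The proof in \cite[Section~7]{CKLP} reduces to the anticanonical weight by taking the fan to be constant, so that reduction is not available for these words. Theorem~\ref{main} shows that the existence statement of \cite{CKLP} holds nevertheless.
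\end{remark}

\section{Proof of Theorem~\ref{converse}}\label{s6}

The existence statements follow from Theorem~\ref{main} and Corollary~\ref{cor}. For the others we construct faces to which Lemma~\ref{obstruction} applies.

\subsection{A face attached to a defect}
We regard the wiring diagram as a sorting network. Put labels from $\{+,0,-\}$ on the upper ends of the wires and let them descend. At each crossing, the larger of the two arriving labels leaves on the left.

\begin{lemma}\label{sort}
If $\bi$ has a defect, there is an initial labelling with exactly four zeros that has the following property. Number the zeros from left to right at each height. Then the first two meetings of zeros are, in some order, the first zero with the second and the third with the fourth.
\end{lemma}

\begin{proof}
At a given height, write $s\prec s'$ if $s<s'$ and wire $s$ is to the left of wire $s'$. This partial order records the pairs that cross higher up. Call a labelling of the wires \emph{decreasing} if the label of $s$ is at least that of $s'$ whenever $s\prec s'$. If such a labelling is placed at the top, the labels stay on their wires down to the given height.

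\smallskip\noindent\textbf{Case 1: for some $t=(p,q)$, the set $B_t\cap\{p,\dots,q\}$ is not an interval.}
Let $u$ be the least wire greater than $p$ that is not in $B_t$. Let $v$ be the greatest wire less than $q$ that is in $B_t$. Then $p<u<v<q$, and just below $t$ these wires appear in the order $v,p,q,u$. At that height the relations among them are $p\prec q$, $p\prec u$ and $v\prec q$, and each is a covering relation.

Label these four wires $0$. Label another wire $+$ if it precedes one of them in $\prec$, and $-$ otherwise. This labelling is decreasing. Just above $t$ the zeros appear in the order $v,q,p,u$. Higher up they meet exactly at $(v,q)$ and $(p,u)$, as required.

\smallskip\noindent\textbf{Case 2: there is no such crossing.}
Let $t=(p,q)$ be a defect. Up to mirror symmetry, $B_t\cap\{p,\dots,q\}=\{p,\dots,u-1\}$ for some $u<q$, and $B_t$ has a descent $l>q$. Just below $t$ we see the order $l,p,q,u$. Label these four wires $0$. Label another wire $s$ with $+$ if $s\in B_t$ or $s<p$, and with $-$ otherwise.

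This labelling is decreasing just below $t$. To see this, let $s\prec s'$, where $s$ is not labelled $+$. If $s\notin B_t$, then $s'\notin B_t$ and $s'\notin\{q,u\}$, so $s'$ is labelled $-$. If $s=p$, then $s'\notin B_t$, so $s'$ is not labelled $+$. Finally let $s=l$, and suppose that $s'\in B_t$. Then wire $p$, going up, crosses $l$ before $s'$, and both below $t$. So $B_{(p,s')}$ contains $l$ and omits $q$, which is excluded in this case.

We now continue the labelling upward from $t$. Labels stay on their wires, with one exception. Whenever the zero that started on $q$ is on a wire $s<l$ and meets a wire $s'>s$, the wires $s$ and $s'$ exchange labels.

Until this zero reaches a wire greater than $l$, no wire joins the set of wires on its left. That set thus stays inside $L_t$, so its labels are $+$ or $0$. Only wires smaller than the current one leave it. Hence the larger wires on the right of the zero are all labelled $-$. So each exchange obeys the sorting rule, and the labelling remains decreasing.

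Wire $l+1$ is on the right of this zero, so the zero does reach a wire $z>l$. At that moment $l$ is on its left, so it meets the zero on $l$ at the higher crossing $(l,z)$. The other two zeros meet at $(p,u)$, which is above $t$. Above $t$ the first two zeros stay to the left of wires $p$ and $u$, so there are no other meetings there.
\end{proof}

\begin{proposition}\label{wall}
If $\bi$ has a defect, then there are an index $2\le r\le n-1$ and a face $\mathcal G$ of $\mathcal C_\bi$ such that
\[
\pi(\mathcal G)=\{\mu\in\R^n_{\ge0}\mid\mu_{r-1}=\mu_{r+1}\}.
\]
\end{proposition}

\begin{proof}
We use the original string coordinates $x_1,\dots,x_N$. Let $v\neq0$ be a weight vector in the irreducible module $V_\mu$, and let $e_i$ be the raising Chevalley generators. The \emph{string} of $v$ is defined as follows: $x_1$ is maximal with $e_{i_1}^{x_1}v\ne0$, then $x_2$ is maximal with $e_{i_2}^{x_2}e_{i_1}^{x_1}v\ne0$, and so on. These strings are exactly the lattice points of $\Delta_\bi(\mu)$, and $v$ has weight $\mu-\sum x_j\alpha_{i_j}$ \cite{BZ93,BZ01,Kav}.

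Choose $\xi\in\R^{n+1}$ whose signs are the initial labels of Lemma~\ref{sort}, read from left to right, and whose nonzero entries are distinct. Let $V^\xi\subset V_\mu$ be the sum of the weight spaces on which the coweight $\xi$ is maximal. This is an irreducible module for the copy of $\mathfrak{sl}_4$ on the four zero positions. Its highest weight is $(\mu_{r-1},\mu_r,\mu_{r+1})$, where $r-2$ is the number of positive entries. Denote the raising generators of this $\mathfrak{sl}_4$ by $e'_1,e'_2,e'_3$.

Consider one step, with letter $i$, in computing the string of a weight vector $v\in V^\xi$.
\begin{itemize}
\item If $\xi_i>\xi_{i+1}$, then $e_iv=0$ and nothing changes.
\item If $\xi_i<\xi_{i+1}$, then $v$ is a lowest weight vector for the $i$th $\mathfrak{sl}_2$. The step replaces $v$ by a nonzero multiple of $s_iv\in V^{s_i\xi}$, where $s_i$ acts as a permutation matrix in $\mathrm{GL}_{n+1}$. This map preserves the order of the zero positions, so it intertwines the two $\mathfrak{sl}_4$-actions.
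\item If $\xi_i=\xi_{i+1}=0$, then $e_i$ is one of $e'_1,e'_2,e'_3$.
\end{itemize}
So $\xi$ evolves by the sorting rule. Let $j$ and $j'$ be the steps at which the first two meetings of zeros occur. Then $x_j=x_{j'}=0$ if and only if $e'_1v=e'_3v=0$.

Let $\mathcal G_0$ be the face of $\mathcal C_\bi$ on which $x_j=x_{j'}=0$ and the pairing of the weight with $\xi$ takes its maximal value. This is a face because that value is linear in $\mu$. Its lattice points are the strings of the weight vectors in $V^\xi$ killed by $e'_1$ and $e'_3$. Let $\omega$ be the pairing of the weight with the sum of the first and third simple coroots of $\mathfrak{sl}_4$. We claim that the minimum of $\omega$ on these vectors is $|\mu_{r-1}-\mu_{r+1}|$.

This is a statement about $\mathfrak{sl}_4$, so we can check it with strings $(z_1,\dots,z_6)$ for the word $(1,3,2,1,3,2)$. The vectors in question have $z_1=z_2=0$, and then
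\[
\omega=\mu_{r-1}+\mu_{r+1}+2(z_3-z_4-z_5+z_6).
\]
The inequalities of \cite[Example~3.7]{CKLP} include $z_3\ge z_4$, $z_3\ge z_5$, $z_4-z_6\le\mu_{r-1}$ and $z_5-z_6\le\mu_{r+1}$. So the bracket is at least $-d$, where $d=\min\{\mu_{r-1},\mu_{r+1}\}$. The point $(0,0,d,d,d,0)$ of the polytope attains this value, which proves the claim.

Since $\mathcal G_0$ is a rational cone, $\mathcal G=\mathcal G_0\cap\{\omega=0\}$ is a face with the required image.
\end{proof}

\subsection{Proof of Theorem~\ref{converse}(1)}
Suppose that wire $n+1$ has no crossing below it, and let $\bi'$ be obtained by removing it. Put $y_k=a_{(k,n+1)}$. The chambers below this wire are the $[k]$, and those above it are the chambers of $\bi'$ with $n+1$ added. So $\bi$ and $\bi'$ have the same defects. By \eqref{poly}, the cone $\mathcal C_\bi$ is given by
\[
0\le y_k\le\lambda_k,\qquad (\nu,a')\in\mathcal C_{\bi'},\qquad\text{where }\nu_k=\lambda_k-y_k+y_{k+1}.
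\]
If wire $1$ is removed instead, the same holds with $y_k=\lambda_k-a_{(1,k+1)}$.

Now let the index of $\bi$ end with two zeros, and let $\bi$ have a defect. Applying the above twice gives a word $\bi''$ for $\SL_{n-1}(\mathbb C)$ with a defect, such that $\mathcal C_\bi$ is given by
\[
0\le y_k\le\lambda_k,\qquad0\le z_k\le\nu_k,\qquad(\mu,a'')\in\mathcal C_{\bi''},\qquad\text{where }\mu_k=\nu_k-z_k+z_{k+1}.
\]
Take $r$ and $\mathcal G$ from Proposition~\ref{wall} for $\bi''$. Let $\mathcal H$ be the face of $\mathcal C_\bi$ defined by $(\mu,a'')\in\mathcal G$ and
\[
y_k=\lambda_k\ \ (k\le r),\qquad y_k=0\ \ (k\ge r+2),\qquad z_k=\nu_k\ \ (k\le r),\qquad z_k=0\ \ (k\ge r+1).
\]
These equations leave only $y_{r+1}\in[0,\lambda_{r+1}]$ free among the $y_k$ and $z_k$. They give $\mu_{r-1}=y_{r+1}$ and $\mu_{r+1}=\lambda_{r+1}-y_{r+1}$. Hence $y_{r+1}=\lambda_{r+1}/2$ on $\mathcal H$, and $\pi(\mathcal H)=\R^n_{\ge0}$. So Lemma~\ref{obstruction} applies to every regular $\lambda$. \qed

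\smallskip
The proof also shows that $\Delta_\bi(\lambda)$ is not integral when $\lambda_{r+1}$ is odd. For $\bi''=(1,3,2,1,3,2)$ and $\lambda=\varpi_3$, this recovers Steinert's example \cite{St}.

\subsection{Proof of Theorem~\ref{converse}(2)}
By symmetry let $\delta_{n-1}=\delta_n=\D$, and let $k\ge4$. The word ends with $(n,\dots,1,k+1,\dots,2)$. From the bottom up, wire $2$ crosses $3,\dots,k+2$, and then wire $1$ crosses the same wires.

Set all coordinates equal to zero except $x=a_{(2,4)}$, $y=a_{(1,4)}$ and $z=a_{(1,6)}$. For a function $f$ on chambers,
\[
\langle\partial f,a\rangle=x\big(f(123)-f(134)\big)+y\big(f(13)-f(34)\big)+z\big(f(1345)-f(3456)\big).
\]
A $1$-admissible function has $f(13)\ge f(134)\ge f(1345)$. Also, the set of all chambers with a given descent is enclosed by a rigorous path. So \eqref{poly} reduces to $x,y,z\ge0$ and
\[
y\le\lambda_1,\qquad y-x+z\le\lambda_1,\qquad x+y\le\lambda_3,\qquad z\le\lambda_5 .
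\]
Let $\mathcal H$ be the face on which the last three inequalities are tight. On $\mathcal H$ we have $x=(\lambda_3+\lambda_5-\lambda_1)/2$. Its image $\pi(\mathcal H)$ contains every dominant $\lambda$ such that $\lambda_1,\lambda_3,\lambda_5$ satisfy the triangle inequalities. By Lemma~\ref{obstruction}, there is no small toric resolution when $\lambda$ is regular and these inequalities are strict. This includes the anticanonical weight $2\sum\varpi_k$. \qed

\end{document}
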